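\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathbf n}
\numberwithin{equation}{section}

\title{\boldmath Gravitational Opacity of Relativistic Media:\\ Shear Modes and a Limit to Transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graviton in a medium can decay into two phonons. For a single sound mode of speed $c$, the width was recently found to be $\Gamma_0(c)=G_N\omega^3(1-c^2)^2/120c^3$. We compute the two-phonon width of every isotropic relativistic solid and of multicomponent superfluids, for arbitrary sound speeds and temperature.

In a solid the width depends on two anharmonic couplings, and no choice of them makes it small. Every stable, causal isotropic solid has $\Gamma>3\Gamma_0(c_T)$, where $c_T$ is the shear speed. The known formula is therefore a minimum per phonon branch, attained by superfluids. For nonrelativistic solids we find the optimal bound, which implies $\Gamma\ge 2G_N\omega^3/35c_T^3$. A sum rule in which all third-order elastic constants cancel gives a bound on the orientation-averaged width of a nonrelativistic crystal of any symmetry. Supersolids also have a strictly positive width. The bounds diverge as $c_T\to0$, so the coefficient of $\omega^3$ has no finite perfect-fluid limit.
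\end{abstract}

\section{Introduction}

Gravitational waves cross matter on their way to a detector, and a theory of environmental effects should say how much that matter absorbs. A viscous fluid damps the wave at the rate $16\pi G_N\eta$~\cite{Hawking}. This result has been extended to kinetic media~\cite{Baym}, and recent work limits absorption and thermal emission from above~\cite{CastroNeto,Mohsenvand}. Here we ask how small the absorption can be.

Effective field theories of gravity in media have been developed in~\cite{Modrekiladze,MRW,Bern}. In this setting Modrekiladze~\cite{Modrekiladze} found that a graviton of frequency $\omega$ decays into two longitudinal quanta of a perfect fluid, with the density-independent width
\begin{equation}
 \Gamma_0(c)=\frac{G_N\omega^3}{120}\,\frac{(1-c^2)^2}{c^3},
 \label{eq:G0}
\end{equation}
where $c$ is the sound speed. Related processes are the fusion of two sound waves into a gravitational wave~\cite{KS} and graviton decay into dark-energy fluctuations~\cite{Creminelli}. For solids, Ref.~\cite{Modrekiladze} obtains a graviton gap and birefringence, but no width. A homogeneous isotropic solid cannot absorb a graviton into one acoustic phonon~\cite{Dyson,Zaanen,Belgacem}, and optical phonons require a threshold frequency~\cite{Kahn}. Its leading absorption at low frequency is therefore a two-phonon process.

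The two-phonon vertex of a solid contains anharmonic couplings that are independent of the sound speeds, so one might expect that it can be tuned to zero. We show that it cannot. Covariance ties part of the vertex to the quadratic action, and the free couplings cannot cancel that part. We obtain four results.
\begin{enumerate}
\item The full two-phonon width of an isotropic relativistic solid, Eqs.~\eqref{eq:amps} and \eqref{eq:master}. Equation~\eqref{eq:G0} is its longitudinal channel at zero rigidity and temperature.
\item A lower bound for all superfluids and all stable, causal isotropic solids,
\begin{equation}
 \boxed{\;\Gamma\;\ge\;\coth\!\Big(\frac{\omega}{4T}\Big)\sum_{\text{branches }\alpha}\Gamma_0(c_\alpha),\;}
 \label{eq:main}
\end{equation}
where $T$ is the temperature. At $T=0$ superfluids saturate it and solids never do. For nonrelativistic solids we find the optimal bound, Eq.~\eqref{eq:sharp}.
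\item Strict positivity of the width in supersolids, and the absence of a finite perfect-fluid limit.
\item A sum rule and a lower bound for nonrelativistic crystals of any symmetry, Eqs.~\eqref{eq:sumrule} and \eqref{eq:crystal}.
\end{enumerate}

The idea that phonons set a quantum limit to transparency is due to Esposito, Nicolis and Piazza~\cite{ENP}, who studied light in a superfluid. Their rate vanishes when the refractive index is trivial, whereas the gravitational coupling cannot be switched off. Our calculation resembles that of anharmonic phonon decay~\cite{Tamura}. The cancellation behind the sum rule is related to the classical fact that some stress-induced shifts of sound speeds do not involve third-order elastic constants~\cite{Huang,Thurston}.

Sec.~\ref{sec:eft} derives the vertex and the width. Secs.~\ref{sec:iso} and \ref{sec:crystals} treat isotropic media and crystals, and Sec.~\ref{sec:obs} gives magnitudes. The two longer proofs are in the appendices. We set $\hbar$, $k_B$ and the speed of light to one, take the metric mostly minus, and write $\kappa^2=32\pi G_N$ and $[X]=\tr X$.

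\section{Effective Theory}
\label{sec:eft}

\subsection{Degrees of Freedom and Action}

We use the standard description of a medium by shift-symmetric scalars $\Phi^A$~\cite{Son,Dubovsky,NPR},
\begin{equation}
 \mathcal L=F(B),\qquad B^{AB}=-g^{\mu\nu}\partial_\mu\Phi^A\partial_\nu\Phi^B .
\end{equation}
A solid has three comoving coordinates $\phi^I=x^I+\pi^I$. A superfluid has any number of phases $\psi^\sigma=\nu^\sigma t+\chi^\sigma$, with chemical potentials $\nu^\sigma$. A supersolid has both. The medium is isotropic when $F$ is invariant under $O(3)$ acting on $I$. We assume positive kinetic and gradient energies, and work in the rest frame. The stress tensor is
\begin{equation}
 T_{\mu\nu}=K_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B-g_{\mu\nu}F,
 \qquad K_{AB}=-2\,\frac{\partial F}{\partial B^{AB}} .
 \label{eq:T}
\end{equation}

A transverse-traceless (TT) graviton couples through $-\frac\kappa2h_{ij}T_{ij}$. Let $\varepsilon_{ij}$ be its polarization, with $\varepsilon^*_{ij}\varepsilon_{ij}=1$, and let $\Pi$ be the retarded correlator of $\varepsilon_{ij}T_{ij}$. At first order in $G_N$ the width is
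\begin{equation}
 \Gamma=\frac{8\pi G_N}{\omega}\,\operatorname{Im}\Pi\big|_{|\mathbf k|=\omega},
 \label{eq:width}
\end{equation}
normalized as in~\cite{Modrekiladze}. Seagull terms are real and do not contribute.

\paragraph{Regime of validity.}
Throughout, $\Gamma$ denotes the two-phonon (one-loop) term of \eqref{eq:width}. At $T=0$ this is the leading term as $\omega\to0$ in a fixed medium, since additional phonons and derivatives cost further powers of $\omega$. At $T>0$ it applies when phonons of energy of order $\omega$ are weakly damped. Relaxational absorption by the thermal phonon gas arises at higher loop order and is not included. We take $\omega^2$ large compared with $G_N$ times the enthalpy density, so that background curvature and the graviton gap are negligible. The channel $h\to h+\text{phonon}$ of~\cite{Modrekiladze} is of order $G_N^2$ and does not enter.

\subsection{The Graviton--Two-Phonon Vertex}

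We write $\simeq$ for equality up to multiples of $\delta_{ij}$, which a TT graviton does not see.

\paragraph{Solids.}
Let $A_{iI}=\partial_i\pi^I$ and $s=\frac12(A+A^{\sf T})$. Then
\begin{equation}
 \delta B=2s+A^{\sf T}A-\dot\pi\dot\pi^{\sf T},\qquad
 T_{ij}\simeq\big((1+A)K(1+A^{\sf T})\big)_{ij}.
\end{equation}
To second order in $\pi$, isotropy allows
\begin{equation}
 K=\big(w+k_0[\delta B]+\dots\big)\mathbf 1+k_1\,\delta B+k_2\,\delta B^2+k_3\,[\delta B]\,\delta B .
 \label{eq:K}
\end{equation}
Here $w$ is the enthalpy density, and the dots are second-order scalars that drop out.

At first order $T_{ij}\simeq2\mu s_{ij}$, with shear modulus $\mu=w+k_1$. The momentum conjugate to $\pi$ is $w\dot\pi$, so $\sqrt w\,\pi$ is canonically normalized. The sound speeds are $c_T^2=\mu/w$ and $c_L^2=(\mathcal K+\frac43\mu)/w$, where $\mathcal K$ is the bulk modulus. We call the solid stable if $\mu>0$ and $\mathcal K\ge0$, and causal if $c_L\le1$. These conditions give
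\begin{equation}
 0<c_T^2\le\tfrac34c_L^2\le\tfrac34 .
 \label{eq:range}
\end{equation}

At second order we use $A^{\sf T}A+2As+2sA^{\sf T}=4s^2+AA^{\sf T}$ and obtain
\begin{equation}
 \boxed{\;T^{(2)}_{ij}\simeq w\Big\{c_T^2\,\partial_i\pi^k\partial_j\pi^k+d\,\dot\pi^i\dot\pi^j+a\,(s^2)_{ij}+b\,[s]\,s_{ij}\Big\},\qquad d=1-c_T^2,\;}
 \label{eq:vertex}
\end{equation}
with $wa=4(k_1+k_2)$ and $wb=4(k_0+k_3)$. The cubic invariants $[\delta B^3]$ and $[\delta B][\delta B^2]$ in $F$ shift $k_2$ and $k_3$ independently, without changing the sound speeds. Thus $a$ and $b$ are free, while the first two coefficients are fixed.

There are no exchange diagrams. The linear term $2\mu\,\varepsilon_{ij}s_{ij}(k)$ is proportional to $\varepsilon_{ij}k_i\pi^j(k)$, which vanishes for any field $\pi$.

\paragraph{Supersolids.}
We need only the transverse modes, for which $\chi^\sigma=0$ and $[s]=0$. The new invariants are $B^{I\sigma}=-\nu^\sigma\dot\pi^I$, and they add a multiple of $\dot\pi\dot\pi^{\sf T}$ to \eqref{eq:K}. The coefficients of $2s$ and of $AA^{\sf T}$ in $T_{ij}$ therefore remain equal. The momentum conjugate to $\pi$ becomes $w_T\dot\pi$ for some $w_T>0$, and by \eqref{eq:T} it equals $T_{0i}$ at linear order. Momentum conservation then gives $c_T^2=\mu/w_T$. Hence \eqref{eq:vertex} holds for transverse modes with $w\to w_T$, but $d$ is now a further free coupling.

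\subsection{The Width}

Consider two phonons on branches $\alpha,\beta$, with unit polarizations $\mathbf e_{1,2}$ and with $E_1+E_2=\omega$, $\mathbf q_1+\mathbf q_2=\mathbf k$. A negative energy denotes a phonon absorbed from the thermal bath. The one-loop spectral function of a bilinear operator with matrix element $\mathcal M$ is
\begin{equation}
 \operatorname{Im}\Pi=\frac14\sum_{\alpha\beta}\sum_{\pm\pm}\int\!\frac{d^3q_1}{(2\pi)^3}\,
 \frac{2\pi\,\delta(\omega-E_1-E_2)}{4E_1E_2}\,|\mathcal M|^2\,\big\{1+n_B(E_1)+n_B(E_2)\big\}.
 \label{eq:loop}
\end{equation}
Here $E_1=\pm c_\alpha|\mathbf q_1|$, $E_2=\pm c_\beta|\mathbf q_2|$ and $n_B(E)=1/(e^{E/T}-1)$. Every term is nonnegative. The vertex \eqref{eq:vertex} gives
\begin{equation}
 \mathcal M=-\varepsilon_{ij}\Big\{2c_T^2\,q_{1i}q_{2j}\,\mathbf e_1\!\cdot\mathbf e_2+2dE_1E_2\,e_{1i}e_{2j}
 +2a\,(s_1s_2)_{ij}+b\,\big([s_1]s_2+[s_2]s_1\big)_{ij}\Big\},
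 \label{eq:M}
\end{equation}
where $s_1=\frac12(\mathbf q_1\mathbf e_1^{\sf T}+\mathbf e_1\mathbf q_1^{\sf T})$, and likewise for $s_2$.

\paragraph{Kinematics.}
Define signed momenta $q_1=E_1/c_\alpha$ and $q_2=E_2/c_\beta$. In cylindrical coordinates about $\mathbf k$, write $\mathbf q_1=q_1\n_1$ and $\mathbf q_2=q_2\n_2$, with
\begin{equation}
\begin{aligned}
 \n_1&=\sin\theta_1\,\hat{\mathbf r}+\cos\theta_1\,\hat{\mathbf k},&
 \mathbf t_1&=\cos\theta_1\,\hat{\mathbf r}-\sin\theta_1\,\hat{\mathbf k},\\
 \n_2&=-\sin\theta_2\,\hat{\mathbf r}+\cos\theta_2\,\hat{\mathbf k},&
 \mathbf t_2&=\cos\theta_2\,\hat{\mathbf r}+\sin\theta_2\,\hat{\mathbf k}.
\end{aligned}
\end{equation}
Momentum conservation fixes
\begin{equation}
\begin{gathered}
 \sin\theta_{1,2}=\frac{q_\perp}{q_{1,2}},\qquad
 \cos\theta_{1,2}=\frac{\omega^2\pm(q_1^2-q_2^2)}{2\omega q_{1,2}},\\
 q_\perp^2=\frac{\{(q_1+q_2)^2-\omega^2\}\{\omega^2-(q_1-q_2)^2\}}{4\omega^2}.
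\end{gathered}
\end{equation}
With $\theta=\theta_1+\theta_2$ we have $\n_1\cdot\n_2=\mathbf t_1\cdot\mathbf t_2=\cos\theta$ and $\n_1\cdot\mathbf t_2=-\mathbf t_1\cdot\n_2=\sin\theta$.

The three branches $L,\parallel,\perp$ have polarizations $\n,\mathbf t,\hat{\boldsymbol\varphi}$. Decompose
$\varepsilon=\varepsilon_+(\hat{\mathbf r}\hat{\mathbf r}-\hat{\boldsymbol\varphi}\hat{\boldsymbol\varphi})+\varepsilon_\times(\hat{\mathbf r}\hat{\boldsymbol\varphi}+\hat{\boldsymbol\varphi}\hat{\mathbf r})$.
For any graviton polarization, $|\varepsilon_+|^2$ and $|\varepsilon_\times|^2$ each average to $\frac14$ over the azimuth.

\paragraph{Amplitudes.}
Substitution in \eqref{eq:M} gives $\mathcal M=-q_1q_2\,\varepsilon_\times\A_{\alpha\beta}$ if exactly one phonon is $\perp$, and $\mathcal M=-q_1q_2\,\varepsilon_+\A_{\alpha\beta}$ otherwise, where
\begin{equation}
\begin{aligned}
 \A_{LL}&=-2\sin\theta_1\sin\theta_2\,\{(c_T^2+a)\cos\theta+dc_L^2\}+b\,(\sin^2\theta_1+\sin^2\theta_2),\\
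 \A_{L\parallel}&=\sin\theta_1\{2dc_Lc_T\cos\theta_2-2c_T^2\sin\theta_2\sin\theta+a\cos(\theta+\theta_2)\}-b\sin\theta_2\cos\theta_2,\\
 \A_{L\perp}&=\sin\theta_1\,(2dc_Lc_T+a\cos\theta)-b\sin\theta_2,\\
 \A_{\parallel\parallel}&=-2c_T^2\sin\theta_1\sin\theta_2\cos\theta+2dc_T^2\cos\theta_1\cos\theta_2+\tfrac12a\cos2\theta,\\
 \A_{\perp\perp}&=-2c_T^2\sin\theta_1\sin\theta_2-2dc_T^2-\tfrac12a\cos\theta_1\cos\theta_2,\\
 \A_{\parallel\perp}&=2dc_T^2\cos\theta_1+\tfrac12a\cos(\theta+\theta_1).
\end{aligned}
\label{eq:amps}
\end{equation}
The other three follow, up to sign, from $1\leftrightarrow2$. Using $d^3q_1=|q_1q_2|\,d|q_1|\,d|q_2|\,d\varphi/\omega$ in \eqref{eq:loop}, we find
\begin{equation}
 \boxed{\;\Gamma=\frac{G_N}{16\,\omega^2}\sum_{\alpha\beta}\frac{1}{c_\alpha^4c_\beta^4}
 \int_{q_\perp^2\ge0}\!dE_1\;E_1^2E_2^2\,\A_{\alpha\beta}^2\,\big|1+n_B(E_1)+n_B(E_2)\big|.\;}
 \label{eq:master}
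\end{equation}
The sum is over ordered pairs of branches. The result is exact in the sound speeds and is the same for both helicities. At $T=0$ only $E_1,E_2>0$ contribute, and $\Gamma\propto G_N\omega^3$. At $T>0$ the formula also contains the conversion of a thermal shear phonon into a longitudinal one.

\paragraph{Temperature.}
For $E_1,E_2>0$ the weight in \eqref{eq:master} is the mean of $\coth(E_1/2T)$ and $\coth(E_2/2T)$. By convexity it is at least $\coth(\omega/4T)$. The remaining terms of \eqref{eq:loop} are nonnegative, so
\begin{equation}
 \Gamma(T)\ge\coth(\omega/4T)\,\Gamma(0).
 \label{eq:thermal}
\end{equation}
Every lower bound below inherits this factor, and from now on we set $T=0$.

\subsection{Benchmark: Superfluids}
\label{sec:sf}

For two phonons of the same speed $c$, put $E_{1,2}=\frac\omega2(1\pm cx)$ with $|x|\le1$, and define $z=c^2$ and $D=1-zx^2$. Then
\begin{equation}
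\begin{gathered}
 D\sin\theta_1\sin\theta_2=(1-z)(1-x^2),\qquad D\cos\theta_1\cos\theta_2=z-x^2,\\
 D\cos\theta_{1,2}=c(1-x^2)\pm x(1-z),\qquad \cos\theta=1-2(1-z)/D .
\end{gathered}
\label{eq:xkin}
\end{equation}
In terms of $f=D\A/\{z(1-z)\}$, such a channel contributes to \eqref{eq:master} the amount
\begin{equation}
 \frac{G_N\omega^3(1-z)^2}{256\,c^3}\cdot\frac12\int_{-1}^1f^2dx
 =\frac{15}{32}\,\Gamma_0(c)\cdot\frac12\int_{-1}^1f^2dx .
 \label{eq:equal}
\end{equation}

In a superfluid, \eqref{eq:T} gives $T_{ij}\simeq K_{\sigma\tau}\partial_i\chi^\sigma\partial_j\chi^\tau$ at quadratic order. The same background matrix $K_{\sigma\tau}$ multiplies the gradient term of the Lagrangian. Diagonalizing the kinetic and gradient terms together gives $T_{ij}\simeq\sum_\alpha c_\alpha^2\,\partial_i\chi_\alpha\partial_j\chi_\alpha$ for the canonical modes. Each has $\A=-2c_\alpha^2\sin\theta_1\sin\theta_2$, so $f=-2(1-x^2)$ and
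\begin{equation}
 \Gamma_{\rm superfluid}=\sum_\alpha\Gamma_0(c_\alpha).
 \label{eq:sf}
\end{equation}
For one component this is the result of~\cite{Modrekiladze}, including its normalization.

\section{Applications I: Isotropic Media}
\label{sec:iso}

\subsection{Relativistic Solids}

The bounds come from the channel with two shear phonons, whose width we call $\Gamma_{\rm sh}$. Set $c=c_T$, $d=(1-z)\delta$ and $a=2z(1-z)\xi$, so that $\delta=1$ in a solid. In the last three lines of \eqref{eq:amps} we insert \eqref{eq:xkin} and $\cos(\theta+\theta_1)=2\cos\theta\cos\theta_1-\cos\theta_2$. This gives
\begin{equation}
 \Gamma_{\rm sh}=\frac{15}{32}\,S\,\Gamma_0(c_T),\qquad S=\int_0^1\big(f_1^2+f_2^2+f_3^2+f_4^2\big)\,dx,
 \label{eq:S}
\end{equation}
with
\begin{equation}
\begin{aligned}
 f_1&=2(1-x^2)+2\delta D+\xi\,(z-x^2),\\
 f_2&=-2(1-x^2)\cos\theta+2\delta\,(z-x^2)+\xi D\cos2\theta,\\
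 f_3&=\sqrt{2z}\,(1-x^2)\,\{2\delta+\xi\,(2\cos\theta-1)\},\\
 f_4&=\sqrt2\,(1-z)\,x\,\{2\delta+\xi\,(2\cos\theta+1)\}.
\end{aligned}
\label{eq:f}
\end{equation}
Here $f_1$ and $f_2$ come from $\perp\perp$ and $\parallel\parallel$. The functions $f_3$ and $f_4$ are the even and odd parts of the two mixed channels.

App.~\ref{app:ineq} proves that $S>32/5$ for $\delta=1$, every real $\xi$, and every $z$ in the range \eqref{eq:range}. The other channels are nonnegative, so every stable, causal isotropic solid obeys
\begin{equation}
 \boxed{\;\Gamma>3\,\Gamma_0(c_T)=\frac{G_N\omega^3}{40}\,\frac{(1-c_T^2)^2}{c_T^3}.\;}
 \label{eq:solid}
\end{equation}
The function $\Gamma_0$ decreases on $(0,1]$, so the right-hand side exceeds $2\Gamma_0(c_T)+\Gamma_0(c_L)$. Together with \eqref{eq:thermal} and \eqref{eq:sf}, this proves \eqref{eq:main}. In particular, although \eqref{eq:G0} vanishes for a stiff fluid, a solid with $c_L=1$ still absorbs.

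\subsection{The Nonrelativistic Limit and the Optimal Bound}

Let $c_L,c_T\to0$ with $c_T/c_L$, $a/c_T^2$ and $b/c_T^2$ fixed. The phonons are then back to back, with $\theta=\pi$ and $q_1=q_2=\omega/(c_\alpha+c_\beta)$. Equation~\eqref{eq:master} becomes
\begin{equation}
 \Gamma=\frac{G_N\omega^3}{16}\sum_{\alpha\beta}\frac{\int_{-1}^1\A_{\alpha\beta}^2\,d\cos\theta_1}{c_\alpha c_\beta(c_\alpha+c_\beta)^5}.
\end{equation}
The amplitudes with a longitudinal leg depend only on $g=a+b$:
\begin{equation}
\begin{gathered}
 \A_{LL}=-2(c_L^2-c_T^2-g)\sin^2\theta_1,\\
 \A_{L\perp}=(2c_Lc_T-g)\sin\theta_1,\qquad \A_{L\parallel}=-\A_{L\perp}\cos\theta_1 .
\end{gathered}
\label{eq:NRamps}
\end{equation}
In the shear channel, $f_1=4-(2+\xi)x^2$, $f_2=2+\xi-4x^2$, $f_3=0$ and $f_4=\sqrt2(2-\xi)x$. Hence
\begin{equation}
 S=16-\tfrac{16}5\xi+\tfrac{28}{15}\xi^2=\tfrac{512}{35}+\tfrac{28}{15}\big(\xi-\tfrac67\big)^2 .
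 \label{eq:S0}
\end{equation}
The total width is a sum of squares,
\begin{equation}
 \frac{\Gamma}{G_N\omega^3}=\frac{2}{35c_T^3}+\frac{7\,(a-\frac{12}7c_T^2)^2}{3840\,c_T^7}
 +\frac{(2c_Lc_T-g)^2}{5c_Lc_T(c_L+c_T)^5}+\frac{(c_L^2-c_T^2-g)^2}{120\,c_L^7}.
 \label{eq:closed}
\end{equation}
The couplings $a$ and $g$ are independent. Minimizing over both gives
\begin{equation}
 \boxed{\;\frac{\Gamma}{G_N\omega^3}\;\ge\;\frac{2}{35\,c_T^3}
 +\frac{(c_L^2-2c_Lc_T-c_T^2)^2}{120\,c_L^7+5c_Lc_T(c_L+c_T)^5}.\;}
 \label{eq:sharp}
\end{equation}
For each pair of speeds, equality holds for one choice of $(a,b)$. No better bound in terms of $c_L$ and $c_T$ therefore holds in this class of effective theories. The second term vanishes at $c_L/c_T=1+\sqrt2$, so the constant $2/35$ is also optimal. In this limit the factor $3$ in \eqref{eq:solid} improves to $48/7$.

\subsection{Supersolids}

In a supersolid both $\delta$ and $\xi$ are free, yet the shear channel stays open for every $0<c_T<1$. Indeed, $f_1$ vanishes identically only if
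\begin{equation}
 2+2\delta+z\xi=0=2+2z\delta+\xi,\qquad\text{that is,}\qquad \xi=2\delta=-\frac{2}{1+z}.
\end{equation}
At that point $f_3=2\sqrt{2z}\,\xi\,(1-x^2)\cos\theta$, which is not identically zero. A nonnegative quadratic polynomial attains its infimum, so $\min_{\delta,\xi}S>0$. With \eqref{eq:sf} and \eqref{eq:solid}, this shows that \emph{no isotropic superfluid, solid or supersolid with subluminal phonons is transparent to gravitons}.

The minimum has a simple form at small $c_T$. Write $(\delta,\xi)=(-1,-2)+\Delta$. At $z=0$ and $\Delta=0$ the functions $f_1,f_2,f_4$ vanish, and $f_3/\sqrt z=4\sqrt2(1-x^2)$. Therefore
\begin{equation}
 S=Q(\Delta)+\tfrac{256}{15}z+O\big(z|\Delta|+z|\Delta|^2+z^2\big).
\end{equation}
The quadratic form $Q$ is positive definite, as $f_1$ alone shows. The minimum lies at $\Delta=O(z)$, and
\begin{equation}
 \Gamma_{\rm supersolid}\ge\frac{G_N\omega^3}{15\,c_T}\,\big\{1+O(c_T^2)\big\},
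 \label{eq:super}
\end{equation}
uniformly in the couplings. This is weaker than the bound for solids, and we do not claim \eqref{eq:main} for supersolids.

\subsection{The Perfect-Fluid Limit}

A perfect fluid is a solid whose Lagrangian depends only on $\det B$. Then $K\propto B^{-1}$, which gives $k_1=-w$, $k_2=w$ and $k_3=-k_0$. Hence $c_T=a=b=0$, and the vertex reduces to $w\dot\pi^i\dot\pi^j$. Its longitudinal amplitude is $\A_{LL}=-2c_L^2\sin\theta_1\sin\theta_2$, which reproduces \eqref{eq:G0}.

The same vertex also couples to the transverse modes. If we regulate them with a small shear modulus and keep $a=0$, Eq.~\eqref{eq:S0} gives $\Gamma_{\rm sh}\to G_N\omega^3/16c_T^3$. By \eqref{eq:solid} and \eqref{eq:super}, no choice of solid or supersolid couplings removes the divergence. The frequency range of the calculation shrinks in the same limit, because the final momenta are about $\omega/2c_T$. This is a gravitational counterpart of the singular behavior of vortex modes found in~\cite{ENRW}.

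Equation~\eqref{eq:G0} is thus the full two-phonon width of a one-component superfluid, but only one channel in a medium with transverse modes. In a normal fluid those modes diffuse, and the viscous rate~\cite{Hawking} governs low frequencies.

\section{Applications II: Crystals of Arbitrary Symmetry}
\label{sec:crystals}

A general crystal has 21 second-order and 56 third-order elastic constants. We show that the latter still cannot cancel the absorption. We work at leading order in the sound speeds, where the graviton is spatially uniform on the scale of a phonon wavelength.

\paragraph{The vertex.}
Use material coordinates, with displacement $\mathbf u$, deformation gradient $J_{ia}=\delta_{ia}+\partial_au_i$ and spatial metric $\gamma_{ij}(t)$. The Lagrangian per unit mass is
\begin{equation}
 \tfrac12\gamma_{ij}\dot u_i\dot u_j-W(\mathcal E),\qquad
 \mathcal E=\tfrac12(J^{\sf T}\gamma J-1),\qquad
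 W=\tfrac12C\,\mathcal E\mathcal E+\tfrac16C^{(3)}\mathcal E\mathcal E\mathcal E+\dots
\end{equation}
A hydrostatic pressure is included by taking $W$ to be the enthalpy. The added volume term is a total derivative and does not couple to a traceless metric perturbation.

Varying $\gamma$ gives the stress $\dot{\mathbf u}\dot{\mathbf u}^{\sf T}-J(\partial W/\partial\mathcal E)J^{\sf T}$. Its linear part is a total derivative. At finite graviton momentum that part drives an off-shell strain smaller than the metric perturbation by a factor of order $c^2$, which we may drop. For a constant symmetric traceless tensor $h$, the quadratic part is
\begin{equation}
\begin{aligned}
 h_{ij}T^{(2)}_{ij}={}&h_{ij}\dot u_i\dot u_j-2h_{ij}\,\partial_au_i\,C_{ajkl}\,\partial_lu_k\\
 &-\tfrac12h_{ij}C_{ijab}\,\partial_au_k\,\partial_bu_k
 -\tfrac12h_{ab}C^{(3)}_{abijkl}\,\partial_ju_i\,\partial_lu_k .
\end{aligned}
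\end{equation}

Let $\Lambda_{ik}=C_{ijkl}n_jn_l$ be the Christoffel matrix in the direction $\n$, assumed positive definite, and let $V=\sqrt\Lambda$. The eigenvalues of $V$ are the phase speeds $c_\alpha(\n)$, and its eigenvectors $\mathbf e_\alpha$ are the polarizations. A pair with momenta $\pm q\n$ is created with amplitude $\mathcal M=-q^2\,\mathbf e_\alpha\cdot M_h\mathbf e_\beta$, where
\begin{equation}
\begin{gathered}
 M_h=2VhV+2(h\Lambda+\Lambda h)+(h_{ij}C_{ijab}n_an_b)\,\mathbf 1+N_h,\\
 (N_h)_{ik}=h_{ab}C^{(3)}_{abijkl}n_jn_l .
\end{gathered}
\label{eq:Mh}
\end{equation}

This derivation is independent of Sec.~\ref{sec:eft} and provides a check. In an isotropic solid, $N_h$ adds some constant $\lambda$ to the coefficient of $h_{nn}\equiv\n\cdot h\n$ in the longitudinal element, and $\lambda/2$ to the coefficient of $\n\cdot h\mathbf e$ in the mixed element. These coefficients are $6c_L^2+2c_T^2+\lambda$ and $2c_Lc_T+2c_L^2+2c_T^2+\lambda/2$. Both agree with \eqref{eq:NRamps} for $g=-2c_L^2-2c_T^2-\lambda/2$.

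\paragraph{The averaged width.}
Let $\bar\Gamma$ be the width averaged over the direction and polarization of the graviton. The average replaces $\varepsilon\varepsilon^*$ by $\frac15\sum_hhh$, where $h$ runs over an orthonormal basis of the five real symmetric traceless tensors. The radial integral in \eqref{eq:loop} then gives
\begin{equation}
 \bar\Gamma=\frac{G_N\omega^3}{10}\sum_h\Big\langle\sum_{\alpha\beta}\frac{(M_h)_{\alpha\beta}^2}{\Omega_{\alpha\beta}}\Big\rangle,
 \qquad \Omega_{\alpha\beta}=c_\alpha c_\beta(c_\alpha+c_\beta)^5,
 \label{eq:Gbar}
\end{equation}
where $\langle\,\cdot\,\rangle$ is the average over $\n$.

\paragraph{A sum rule.}
Define $P=1-\n\n^{\sf T}$, $V_\perp=PVP$ and
\begin{equation}
 Y_h=PhP-\tfrac52\,h_{nn}\,P .
\end{equation}
The coefficient $\frac52$ is chosen so that $C^{(3)}$ drops out of the overlap of $Y_h$ with $M_h$. App.~\ref{app:sum} shows that, for every crystal,
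\begin{equation}
 \boxed{\;\mathcal R\equiv\sum_h\big\langle\tr(Y_hM_h)\big\rangle
 =\big\langle(\tr V_\perp)^2+6\tr V_\perp^2\big\rangle>0 .\;}
 \label{eq:sumrule}
\end{equation}

\paragraph{The bound.}
Apply the Cauchy--Schwarz inequality to \eqref{eq:Gbar} and \eqref{eq:sumrule}. With $\mathcal N=\sum_h\langle\sum_{\alpha\beta}(Y_h)_{\alpha\beta}^2\,\Omega_{\alpha\beta}\rangle$, the result is
\begin{equation}
 \boxed{\;\bar\Gamma\;\ge\;\frac{G_N\omega^3}{10}\,\frac{\mathcal R^2}{\mathcal N}
 \;\ge\;\frac{2}{35}\,\frac{G_N\omega^3\,\bar c^{\,2}}{c_{\max}^5}.\;}
 \label{eq:crystal}
\end{equation}
Here $c_{\max}$ is the largest phase speed, and $\bar c^{\,2}=\frac14\langle(\tr V_\perp)^2\rangle$ is at least the square of the smallest. The second inequality is also proved in App.~\ref{app:sum}.

Both bounds involve only the harmonic elastic constants per unit mass. For an isotropic solid, $\mathcal R=16c_T^2$ and $\mathcal N=448c_T^7$. The first inequality then returns $2G_N\omega^3/35c_T^3$, so its numerical coefficient cannot be improved.

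\section{Observational Prospects}
\label{sec:obs}

Shear modes change the opacity by a large factor. In a nonrelativistic isotropic solid, the first term of \eqref{eq:sharp} exceeds \eqref{eq:G0}, evaluated at the longitudinal speed, by $\frac{48}7(c_L/c_T)^3$. This is about $36$ for $c_L/c_T=\sqrt3$ and about $7\times10^3$ for $c_L/c_T=10$.

The absolute rate remains far too small to measure. For $c_T=10^{-5}$ and $\omega=10^{12}\,{\rm s}^{-1}$, that term is about $2\times10^{-37}\,{\rm s}^{-1}$.

The bound also has a form that does not involve gravity. In the nonrelativistic limit $\Gamma=16\pi G_N\operatorname{Re}\eta(\omega)$, where $\eta(\omega)$ is the dynamic shear viscosity. Restoring $\hbar$, Eq.~\eqref{eq:sharp} implies
\begin{equation}
 \operatorname{Re}\eta(\omega)\ge\frac{\hbar\,\omega^3}{280\pi\,c_T^3}
\end{equation}
at leading order in frequency, even for a defect-free isotropic solid at zero temperature.

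\section{Conclusion}

We have extended the gravitational opacity from one sound mode to multicomponent superfluids and to isotropic relativistic solids with arbitrary anharmonicity. Within this class, the formula of~\cite{Modrekiladze} is the least that the medium can absorb per phonon branch. Superfluids attain it, and the shear channel alone puts every solid above it. For nonrelativistic solids we found the exact minimum. A sum rule extends the obstruction to crystals, and supersolids cannot avoid absorption either.

Some questions remain open. The factor $3$ in \eqref{eq:solid} holds for all allowed speeds but is not optimal. The crystal bound is nonrelativistic and concerns an orientation average, so it does not exclude a crystal that is transparent to one particular polarization. For supersolids we have bounded only the shear channel, and the longitudinal channels may give a stronger result.

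\appendix

\section{The Inequality for the Shear Channel}
\label{app:ineq}

We prove that $S>32/5$ for $\delta=1$, $0<z\le\frac34$ and all real $\xi$. Since $f_1=4+\xi z-(2+2z+\xi)x^2$, we have $\int_0^1f_1^2dx=I_0+2I_1\xi+I_2\xi^2$, with
\begin{equation}
 I_0=\tfrac{172}{15}-\tfrac{56}{15}z+\tfrac45z^2,\qquad
 I_1=-\tfrac{14}{15}+\tfrac{56}{15}z-\tfrac23z^2,\qquad
 I_2=\tfrac15-\tfrac23z+z^2 .
\end{equation}

\paragraph{The range $z\le\frac25$.}
Here $f_1$ suffices. Minimizing over $\xi$ gives
\begin{equation}
 S\ge I_0-\frac{I_1^2}{I_2}=\frac{16\,(2-z-z^2)^2}{9-30z+45z^2}.
\end{equation}
This exceeds $32/5$ exactly when $2+40z-105z^2+10z^3+5z^4>0$. For $z\le\frac25$ we have $105z^2\le42z$, so the polynomial is at least $2-2z>0$.

\paragraph{The range $\frac25\le z\le\frac34$.}
On this interval $I_1$ increases and $I_1(\frac25)>0$. The difference $2z-I_1$ decreases and equals $\frac1{120}$ at $z=\frac34$. Thus $0<I_1<2z$. For $\xi\ge0$ it follows that $S\ge I_0\ge I_0(\frac34)>9$.

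Now let $\xi<0$. Because $1-z\ge\frac14$ and $D\le1$, we have $2\cos\theta-1=1-4(1-z)/D\le0$. Therefore $f_3^2\ge8z(1-x^2)^2$, and
\begin{equation}
 \int_0^1f_3^2\,dx\ge\tfrac{64}{15}z .
\end{equation}

To bound $f_2$, note that $Df_2$ is a polynomial:
\begin{equation}
 Df_2=2(1-z)\{2(1-x^2)-D\}+\xi\,\{D^2-8(1-z)D+8(1-z)^2\}.
\end{equation}
Its integral is
\begin{equation}
 \int_0^1Df_2\,dx=\tfrac23(1-z^2)+\xi\,\big(1-6z+\tfrac{83}{15}z^2\big).
\end{equation}
The last bracket is convex and lies below $-\frac38$ at both ends of the interval, so the integral exceeds $\frac38|\xi|$. Also $\int_0^1D^2dx=1-\frac23z+\frac15z^2<\frac45$. The Cauchy--Schwarz inequality then gives $\int_0^1f_2^2dx>\frac{45}{256}\xi^2>\frac16\xi^2$.

Adding the three contributions and minimizing over $|\xi|$,
\begin{equation}
\begin{aligned}
 S&\ge I_0+\tfrac{64}{15}z-4z|\xi|+\big(I_2+\tfrac16\big)\xi^2\\
 &\ge\Big(\tfrac{172}{15}+\tfrac8{15}z+\tfrac45z^2\Big)-\frac{4z^2}{z^2-\frac23z+\frac{11}{30}} .
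\end{aligned}
\end{equation}
The bracket exceeds $11.8$ for $z\ge\frac25$. The fraction increases for $0<z<\frac{11}{10}$, so it is at most its value at $z=\frac34$, which is $\frac{540}{103}<5.25$. Hence $S>6.55>32/5$.

\section{The Crystal Sum Rule}
\label{app:sum}

Both $Y_h$ and $M_h$ are linear in $h$, so for each $\n$ we may choose the orthonormal basis freely. Take:
\begin{itemize}
\item two traceless tensors $h_+,h_\times$ in the plane normal to $\n$, for which $Y_h=h$;
\item two tensors that mix $\n$ with that plane, for which $Y_h=0$;
\item $h_0=\sqrt{2/3}\,(\n\n^{\sf T}-\frac12P)=\sqrt{3/2}\,(\n\n^{\sf T}-\frac13\mathbf 1)$, for which $Y_h=-\sqrt6\,P$.
\end{itemize}
In an orthonormal frame of the plane, $h_+$ and $h_\times$ are the two real Pauli matrices divided by $\sqrt2$. This gives
\begin{equation}
 h_+^2+h_\times^2=P,\qquad \sum_{h=h_+,h_\times}\tr(hV_\perp hV_\perp)=\tfrac12(\tr V_\perp)^2 .
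 \label{eq:pauli}
\end{equation}
We evaluate the four terms of \eqref{eq:Mh} in turn.

\paragraph{The kinetic term.}
By \eqref{eq:pauli} and the form of $h_0$,
\begin{equation}
 \sum_h2\tr(Y_hVhV)=(\tr V_\perp)^2+2\tr V_\perp^2-4|PV\n|^2 .
 \label{eq:t1}
\end{equation}

\paragraph{The second term.}
Since $\sum_hY_hh=\sum_hhY_h=2P$, this term contributes $8\tr(P\Lambda)$.

\paragraph{The third term.}
Only $h_0$ has $\tr Y_h\neq0$. It contributes $-6\,C_{ijab}(n_in_j-\frac13\delta_{ij})n_an_b$. Let $\mathcal D=C_{ijij}-\frac13C_{iijj}$. The second and fourth moments of $\n$ give
\begin{equation}
 \big\langle C_{ijab}(n_in_j-\tfrac13\delta_{ij})n_an_b\big\rangle=\tfrac2{15}\mathcal D,\qquad
 \big\langle\tr(P\Lambda)\big\rangle=\tfrac15\mathcal D .
\end{equation}
The third term therefore averages to $-4\langle\tr(P\Lambda)\rangle$.

\paragraph{The anharmonic term.}
The quantity $\sum_h\langle\tr(Y_hN_h)\rangle$ is a rotation-invariant linear functional of $C^{(3)}$. We may therefore replace $C^{(3)}$ by its rotational average, which is a combination of the cubic forms $[\mathcal E^3]$, $[\mathcal E][\mathcal E^2]$ and $[\mathcal E]^3$.

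The tensor $h$ is traceless. Moreover $Y_h=PY_hP$ selects polarizations normal to $\n$, whose strains are also traceless. Only $[\mathcal E^3]$ survives, and it gives $PN_hP\propto PhP+h_{nn}P$. The trace of this matrix against $Y_h$ is $1$ for each of $h_+$ and $h_\times$, and $-2$ for $h_0$. The sum vanishes.

\paragraph{The total.}
The second and third terms add to $4\langle\tr(P\Lambda)\rangle$. Since $\Lambda=V^2$, we have $\tr(P\Lambda)=\tr V_\perp^2+|PV\n|^2$. The terms in $|PV\n|^2$ cancel against \eqref{eq:t1}, leaving \eqref{eq:sumrule}.

\paragraph{The explicit bound.}
Use $\Omega_{\alpha\beta}\le32c_{\max}^5c_\alpha c_\beta$ and $\sum_{\alpha\beta}(Y_h)^2_{\alpha\beta}c_\alpha c_\beta=\tr(Y_hV_\perp Y_hV_\perp)$. Equation~\eqref{eq:pauli} then gives
\begin{equation}
 \mathcal N\le32c_{\max}^5\big\langle\tfrac12(\tr V_\perp)^2+6\tr V_\perp^2\big\rangle
 =32c_{\max}^5\,(\mathcal R-2\bar c^{\,2}).
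\end{equation}
The matrix $V_\perp$ has rank two, so $\tr V_\perp^2\ge\frac12(\tr V_\perp)^2$ and $\mathcal R\ge16\bar c^{\,2}$. The ratio $\mathcal R^2/(\mathcal R-2\bar c^{\,2})$ increases for $\mathcal R\ge4\bar c^{\,2}$, so it is at least $\frac{128}7\bar c^{\,2}$. Thus $\mathcal R^2/\mathcal N\ge4\bar c^{\,2}/7c_{\max}^5$, which is the second inequality in \eqref{eq:crystal}.

\end{document}
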